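# A short elementary proof of Wang's theorems on Sigma-Delta quantization of random Fourier samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Wang proved that first-order ΣΔ quantization of $m$ random Fourier samples allows uniform reconstruction with error $O(m^{-1/2})$, both for sparse signals and for harmonic frames. We give a short proof of both theorems, for the same matrices, quantizer and decoders. Its only probabilistic tools are Hoeffding's lemma and Markov's inequality. It also replaces $k^4\log^3(N/\varepsilon)$ by $k^2\log(N/\varepsilon)$ in the sparse case, and it extends to quantizers of every order by a change of weights.

## 1. Introduction

### Setting

Let $N\ge2$, $k\ge1$, $\delta>0$ and $0<\varepsilon<1$. Write $\chi_s(t)=e^{2\pi\mathrm i st/N}$. Fix $\Omega\subseteq\mathbb Z_N$, draw $t_1,\dots,t_m$ independently and uniformly from $\mathbb Z_N$, and put
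$$A=(\chi_s(t_i))_{1\le i\le m,\ s\in\Omega}.$$
For $\Omega=\mathbb Z_N$ this is the partial Fourier ensemble. For $|\Omega|=k$ it is a randomly sampled harmonic frame. We write $\|\cdot\|$ for the Euclidean or operator norm, and $C$ for absolute constants.

The first-order ΣΔ quantizer acts on $y=Ax$ as follows. Starting from $u_0=0$, it rounds $u_{i-1}+y_i$ to a nearest point $q_i\in\delta\mathbb Z+\mathrm i\delta\mathbb Z$ and sets $u_i=u_{i-1}+y_i-q_i$. Let $D$ be the $m\times m$ difference matrix, $(Dv)_i=v_i-v_{i-1}$ with $v_0=0$. Then
$$Ax-q=Du,\qquad \|u\|_\infty\le\delta/2.$$
Here $\|\cdot\|_\infty$ is the largest absolute value of a real or imaginary part.

Call $x'$ *consistent* if $\|D^{-1}(Ax'-q)\|_\infty\le\delta/2$. The signal $x$ itself is consistent. The *Sobolev reconstruction* [2] is the minimizer of $\|D^{-1}(Ax'-q)\|$.

### Previous results

For Gaussian and sub-Gaussian matrices, error bounds were obtained in [6, 10], among others. The two main theorems of Wang [14] treat Fourier matrices. Each holds with probability at least $1-\varepsilon$, uniformly in $x$.

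- **Sparse signals** [14, Theorem 3.3]. Let $\Omega=\mathbb Z_N$ and $m\ge Ck^4\log^3(N/\varepsilon)$. If $x$ is $k$-sparse and $\hat x$ is a consistent vector of least $\ell_1$ norm, then
$$\|\hat x-x\|\le C\delta\sqrt{k^4\log^3(N/\varepsilon)/m}.$$
- **Harmonic frames** [14, Theorem 3.2]. Let $|\Omega|=k$, and let $L$ be an integer with $m/\pi^2\ge L\ge Ck\log^3(m/\varepsilon)$. If $\|x\|\le1$ and $\hat x$ is consistent or is the Sobolev reconstruction, then
$$\|\hat x-x\|\le C\delta\sqrt{L/m}.$$

(The phrase "probability $\epsilon$" in [14, Theorem 3.2] is a misprint for $1-\epsilon$. Our convention for $\|\cdot\|_\infty$ makes $x$ consistent, as the proofs in [14] require.)

Wang's proof is the only one I know. It projects $A$ onto the leading singular vectors of $D^{-1}$. The resulting matrix has dependent rows, and its spectrum is estimated by decoupling, the matrix Rosenthal inequality, and repeated use of the matrix Bernstein inequality. The constant column needs a separate argument. The sparse case then needs a union bound over supports and a modified restricted isometry argument.

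Later work extends this method or changes the measurements:

- Faust, Iwen, Saab and Wang [5] proved, by a long analysis of recurrences, the flatness of the singular vectors of $D^r$ that Wang's method needs for order $r\ge2$.
- Huynh and Saab [8] need only $m\gtrsim k\log^4N$ samples. They multiply the rows by additional random signs, use a different decoder, and rely on restricted isometry and chaining estimates.
- Arian and Yılmaz [1] also obtain near-linear dependence on $k$, after applying an additional unitary matrix to the samples.

### Results

**Theorem 1 (sparse signals).** *Let $\Omega=\mathbb Z_N$, $l=\lceil(144k)^2\log(4N^2/\varepsilon)\rceil$ and $m\ge2l$. With probability at least $1-\varepsilon$, for every $k$-sparse $x\in\mathbb C^N$ and every consistent $\hat x$ of least $\ell_1$ norm,*
$$\|\hat x-x\|\le24\,\delta\sqrt{l/m}.$$

**Theorem 2 (harmonic frames).** *Let $|\Omega|=k$ and $m\ge34k\log(4k/\varepsilon)$. With probability at least $1-\varepsilon$, the matrix $A$ is injective and, for every $x\in\mathbb C^\Omega$ and every $\hat x$ that is consistent or is the Sobolev reconstruction,*
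$$\|\hat x-x\|\le102\,\delta\sqrt{k/m}\,\log(4k/\varepsilon).$$

These imply Wang's theorems in full. For the first, note that $\log(4N^2/\varepsilon)\le4\log(N/\varepsilon)\le9\log^3(N/\varepsilon)$. For the second, suppose $m/\pi^2\ge L\ge4k\log^3(m/\varepsilon)$. Then $m\ge10$, so $\log(m/\varepsilon)\ge1$ and $m\ge4k$. Hence $m\ge34k\log(4k/\varepsilon)$ and $k\log^2(4k/\varepsilon)\le L$.

The main contribution is the proof, which is complete in Sections 2–4. It uses no singular vectors, decoupling, matrix concentration theorem, restricted isometry theorem or covering argument. Sections 5 and 6 are optional supplements. They treat higher orders and give a short proof of Wang's intermediate spectral estimate.

**Idea and credits.** Consistency keeps the partial sums of $A(\hat x-x)$ bounded. We test this condition on disjoint blocks of samples, which gives independent isotropic rows. The constant column is handled by rescaling one coordinate of the error.

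Weighted block sums are classical decimation filters [3], and they appear as condensation operators in [4, 8]. Here they occur only in the analysis. The entrywise Gram estimate in Section 3 is a standard device in sparse recovery; see [13]. Section 4 combines the mean-square contraction of the randomized Kaczmarz method [11] with an energy inequality of the kind used for adaptive filters [7].

## 2. Reduction to independent rows

Put $h=\hat x-x$. For each decoder, both $D^{-1}(Ax-q)$ and $D^{-1}(A\hat x-q)$ have Euclidean norm at most $\delta\sqrt{m/2}$. Therefore
$$\|D^{-1}Ah\|\le\delta\sqrt{2m}.\tag{1}$$

Given a positive integer $l\le m/2$, let $n=\lfloor m/(2l)\rfloor\ge m/(4l)$. Define the tent
$$\tau=(0,1,\dots,n-1,n,n-1,\dots,1)\in\mathbb R^{2n},\qquad w=\tau/\|\tau\|.$$
Since $\sum_i\tau_i=n^2$, we have $\|\tau\|\ge n^2/\sqrt{2n}$. Split the first $2nl$ indices into $l$ consecutive blocks of length $2n$. Let $W$ be the $l\times m$ matrix whose $j$th row equals $w$ on block $j$ and vanishes elsewhere.

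On any block, with its indices relabelled $1,\dots,2n$, summation by parts gives
$$\sum_{i=1}^{2n}\tau_i(v_i-v_{i-1})=-(v_1+\dots+v_n)+(v_{n+1}+\dots+v_{2n}).$$
By Cauchy–Schwarz on each block, $\|WDv\|\le(2/n)\|v\|\le(8l/m)\|v\|$. So (1) gives $\|WAh\|\le12\delta l/\sqrt m$.

If $0\in\Omega$, column $0$ of $WA$ has the constant value $\alpha=\sum_iw_i\ge1$. Divide this column by $\alpha$ and multiply $h_0$ by $\alpha$. Call the resulting matrix $Z$ and the resulting vector $g$. If $0\notin\Omega$, let $Z=WA$ and $g=h$. In both cases
$$\|h\|\le\|g\|,\qquad \|Zg\|\le\frac{12\,\delta\,l}{\sqrt m}.\tag{2}$$

The rows $Z_1,\dots,Z_l$ are independent copies of the row vector $z=(z_s)_{s\in\Omega}$ given by
$$z_0=1,\qquad z_s=\sum_{i=1}^{2n}w_i\chi_s(t_i)\quad(s\ne0).$$
Orthogonality of characters and $\sum_i w_i^2=1$ give $\mathbb E\,z^*z=I$.

It remains to bound $\|Zg\|$ from below. The events used for this depend only on $Z$, so the conclusions are uniform in $x$.

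## 3. Proof of Theorem 1

**Step 1: the Gram matrix is entrywise close to $I$.** Hoeffding's lemma says that $\mathbb Ee^{\xi}\le e^{a^2/2}$ for a centered real random variable with $|\xi|\le a$. For $s\ne0$ and $\gamma\in\mathbb C$, it gives
$$\mathbb Ee^{\operatorname{Re}(\gamma z_s)}\le e^{|\gamma|^2/2}.$$
Integrating against the Gaussian density $\pi^{-1}e^{-|\gamma|^2}$ yields $\mathbb Ee^{|z_s|^2/4}\le2$. The last bound also holds for $s=0$.

Fix $s,s'$, and let $Y$ be plus or minus the real or imaginary part of $\bar z_sz_{s'}/4$. Since $|Y|\le(|z_s|^2+|z_{s'}|^2)/8$, convexity gives $\mathbb Ee^{|Y|}\le2$. For $0<\theta\le1$, the exponential series gives
$$\mathbb Ee^{\theta Y}\le1+\theta\,\mathbb EY+\theta^2\big(\mathbb Ee^{|Y|}-1\big)\le e^{\theta\mathbb EY+\theta^2}.$$
By Markov's inequality, the average of $l$ independent copies of $Y$ exceeds $\mathbb EY+2\theta$ with probability at most $e^{-l\theta^2}$.

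Take $\theta=1/(144k)$ and sum over the $4N^2$ choices of $Y$. With probability at least $1-\varepsilon$,
$$\max_{s,s'}\big|(Z^*Z/l-I)_{ss'}\big|\le8\sqrt2\,\theta\le\frac1{12k}.\tag{3}$$

**Step 2: conclusion.** Let $S$ be the support of $x$. Since $x$ is consistent,
$$\|x\|_1\ge\|x+h\|_1\ge\|x\|_1-\|h_S\|_1+\|h_{S^c}\|_1.$$
Thus $\|h\|_1\le2\|h_S\|_1\le2\sqrt k\|h\|$, and so $\|g\|_1\le|g_0|+\|h\|_1\le3\sqrt k\|g\|$. By (3),
$$\frac{\|Zg\|^2}{l}\ge\|g\|^2-\frac{\|g\|_1^2}{12k}\ge\frac{\|g\|^2}{4}.$$
Together with (2), this gives $\|h\|\le24\delta\sqrt{l/m}$. ∎

## 4. Proof of Theorem 2

Take $l=\lceil16k\log(4k/\varepsilon)\rceil$. Then $l\le17k\log(4k/\varepsilon)\le m/2$.

**Step 1: a fourth moment.** We claim that
$$\mathbb E(z^*z)^2\preceq4kI.\tag{4}$$
Fix $v\in\mathbb C^\Omega$, with $v_0=0$ if $0\notin\Omega$. Write $zv=v_0+\sum_iw_i\beta_i$, where $\beta_i=\sum_{s\ne0}v_s\chi_s(t_i)$. Each $\beta_i$ is centered, with variance $\sigma^2=\|v\|^2-|v_0|^2$. For $s\ne0$,
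$$\mathbb E\Big|z_s\sum_iw_i\beta_i\Big|^2=\sum_{a,b,c,d}w_aw_bw_cw_d\,\mathbb E\big[\chi_s(t_a)\overline{\chi_s(t_b)}\beta_c\bar\beta_d\big]\le3\sigma^2.$$
Indeed, a term vanishes unless its indices are equal in pairs. Each of the three pairings has total weight $1$, and each expectation has modulus at most $\sigma^2$.

The triangle inequality in $L^2$ now gives
$$\mathbb E|z_s|^2|zv|^2\le(|v_0|+\sqrt3\,\sigma)^2\le4\|v\|^2.$$
For $s=0$ the left side equals $\|v\|^2$. Summing over $s\in\Omega$ proves (4), because $v^*(z^*z)^2v=\|z\|^2|zv|^2$.

**Step 2: a product of contractions is small.** Put
$$X_j=\frac{Z_j^*Z_j}{8k},\qquad M_0=I,\qquad M_j=(I+X_j)^{-1}M_{j-1}.$$
For $t\ge0$ we have $(1+t)^{-2}\le(1+t)^{-1}\le1-t+t^2$. So (4) gives
$$\mathbb E(I+X_j)^{-2}\preceq I-\mathbb EX_j+\mathbb EX_j^2\preceq\Big(1-\frac1{16k}\Big)I.$$
Since $X_j$ is independent of $M_{j-1}$, each step multiplies the expected squared Frobenius norm by at most $1-1/(16k)$. Hence
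$$\mathbb E\|M_l\|_F^2\le ke^{-l/(16k)}\le\varepsilon/4.$$
By Markov's inequality, $\|M_l\|\le1/2$ with probability at least $1-\varepsilon$.

**Step 3: conclusion.** Work on this event. For any $g\in\mathbb C^\Omega$, let $v_j=M_jg$, so that $v_{j-1}=v_j+X_jv_j$. Then
$$\|g-v_j\|^2-\|g-v_{j-1}\|^2\le2\operatorname{Re}\,(g-v_j)^*X_jv_j\le\tfrac12\,g^*X_jg.$$
The first inequality drops the term $-\|X_jv_j\|^2$. The second is a rearrangement of $(g-2v_j)^*X_j(g-2v_j)\ge0$. Summing over $j$ gives
$$\frac{\|g\|^2}{4}\le\|g-M_lg\|^2\le\frac{\|Zg\|^2}{16k}.$$
In particular $Z$ is injective, and hence so is $A$. Finally, (2) gives
$$\|h\|\le\frac{6\,\delta\,l}{\sqrt{km}}\le102\,\delta\sqrt{k/m}\,\log(4k/\varepsilon).\qquad∎$$

This completes the proof of both main theorems.

## 5. Supplement: quantizers of any order

An $r$th-order quantizer satisfies $Ax-q=D^ru$ with $\|u\|_\infty\le\delta/2$. Replace $D^{-1}$ by $D^{-r}$ in the decoders, and hence in (1).

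**Corollary 3.** *Let $l$ be as in Theorem 1 in the sparse case, and as in Section 4 in the frame case. If $m\ge(r+1)l$, then with probability at least $1-\varepsilon$, uniformly in $x$,*
$$\|\hat x-x\|\le(Cr)^r\,\delta\Big(\frac lm\Big)^{r-1/2}\times\begin{cases}1&\text{for sparse signals,}\\ \sqrt{\log(4k/\varepsilon)}&\text{for frames.}\end{cases}$$

*Proof.* Let $n=\lfloor m/((r+1)l)\rfloor$ and use blocks of length $b=(r+1)n$. Put $\phi(T)=1+T+\dots+T^{n-1}$, and let $\tau\in\mathbb R^b$ be the coefficient vector of $T^r\phi(T)^{r+1}$. It is nonnegative with sum $n^{r+1}$, so $\|\tau\|\ge n^{r+1}/\sqrt b$.

Summing by parts $r$ times turns $\tau$ into the coefficient vector of
$$(1-T^{-1})^r\,T^r\phi(T)^{r+1}=(T^n-1)^r\phi(T).$$
This vector is supported in the same block and has norm at most $2^r\sqrt n$. Thus
$$\|WD^r\|\le\sqrt{r+1}\,(2/n)^r\le(Crl/m)^r,$$
and (2) becomes $\|Zg\|\le\delta\sqrt{2m}\,(Crl/m)^r$.

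The lower bounds $\|Zg\|\ge\frac12\sqrt l\,\|g\|$ in Section 3 and $\|Zg\|\ge2\sqrt k\,\|g\|$ in Section 4 used only that $w$ is a nonnegative unit vector. They therefore apply unchanged. ∎

Thus the rate $m^{-r+1/2}$ requires neither Conjecture 3.1 of [14] nor the singular vector bounds of [5].

## 6. Supplement: Wang's spectral estimate

Most of the work in [14] goes into its Theorems 2.7 and 2.8, which the proof above bypasses. They are of independent interest, so we give a short proof of them too.

**Theorem 4.** *Let $F$ be an $m\times k$ matrix with independent rows satisfying $\mathbb EF_i=0$, $\mathbb EF_i^*F_i=I$ and $\|F_i\|\le K$. Let $P$ be a fixed orthogonal projection of rank $l$ in $\mathbb C^m$, and let $0<\eta\le1$. If $l\ge C\eta^{-2}K^2\log^2(2m/\varepsilon)$, then with probability at least $1-\varepsilon$,*
$$\|F^*PF-lI\|\le\eta l.$$

With $K=r_1\sqrt k$ and $P=VV^*$, this gives [14, Theorem 2.8] for every relative error $\eta\le1$. It saves a logarithm and needs no flatness assumption on $V$.

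Write $[X]_p=(\mathbb E\|X\|^p)^{1/p}$. In this section only, we use the matrix Khintchine inequality. For fixed $d_1\times d_2$ matrices $H_i$, independent uniform signs $\epsilon_i$, and $p\ge\max\{1,\log(d_1+d_2)\}$, it states that
$$\Big[\sum_i\epsilon_iH_i\Big]_p\le C\sqrt p\,\max\Big\{\Big\|\sum_iH_i^*H_i\Big\|,\Big\|\sum_iH_iH_i^*\Big\|\Big\}^{1/2}.\tag{5}$$
This is the integrated form of [12, Theorem 1.5]. The final self-bounding step below follows Rudelson [9].

*Proof.* Note that $k\le K^2\le l\le m$. Put $p=2\log(2m/\varepsilon)$ and $\Delta=[F^*PF-lI]_p$. Let $F'$ be an independent copy of $F$, and set
$$B=F-F',\qquad G=P(F+F').$$
Since $[PF]_{2p}^2\le l+\Delta$, both $[G]_{2p}$ and $[PB]_{2p}$ are at most $2\sqrt{l+\Delta}$.

Exchanging $F_i$ and $F_i'$ changes the sign of the row $B_i$ and leaves $G$ fixed. So $(B,G)$ has the same law as $(\mathcal EB,G)$, where $\mathcal E=\operatorname{diag}(\epsilon_i)$. Also $\mathbb EF^*PF=lI$, and $F^*PF-F'^*PF'$ is the Hermitian part of $B^*G$. Jensen's inequality therefore gives
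$$\Delta\le[B^*G]_p=\Big[\sum_i\epsilon_iB_i^*G_i\Big]_p.\tag{6}$$
Similarly, for fixed $c\in\mathbb C^m$, Jensen's inequality and (5) give
$$\Big[\sum_ic_iF_i\Big]_{2p}\le\Big[\sum_i\epsilon_ic_iB_i\Big]_{2p}\le CK\sqrt p\,\|c\|.\tag{7}$$

Define
$$R=\max_{i:\,P_{ii}>0}\frac{\|G_i\|}{\sqrt{P_{ii}}},\qquad Q=\Big\|\sum_iP_{ii}B_i^*B_i\Big\|^{1/2}.$$
Row $i$ of $P$ has norm $\sqrt{P_{ii}}$. So (7) gives $[R]_{2p}\le Cm^{1/(2p)}K\sqrt p\le CK\sqrt p$. Since $\sum_iP_{ii}B_i^*B_i=\mathbb E_\epsilon(\mathcal EB)^*P(\mathcal EB)$, Jensen's inequality gives $[Q]_{2p}\le[PB]_{2p}$.

For $H_i=B_i^*G_i$, the two norms on the right of (5) are at most $4K^2\|G\|^2$ and $R^2Q^2$. Apply (5) to (6) conditionally on $F,F'$, and then use Cauchy–Schwarz:
$$\Delta\le C\sqrt p\,\big(K[G]_{2p}+[R]_{2p}[Q]_{2p}\big)\le CKp\sqrt{l+\Delta}.$$
Hence $\Delta\le C(Kp\sqrt l+K^2p^2)$, which is at most $\eta l/e$ by the hypothesis on $l$. Markov's inequality bounds the failure probability by $e^{-p}\le\varepsilon$. ∎

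In [14, Theorem 2.7], the matrix is a sampled harmonic frame $A$, and $P$ projects onto the top $l\le m/\pi^2$ right singular vectors of $D^{-1}$. If $0\notin\Omega$, Theorem 4 applies directly with $K=\sqrt k$.

If $0\in\Omega$, only the lower bound is asserted. Write $A=[\mathbf 1,F]$. The top right singular vector of $D^{-1}$ is proportional to $c_i=\cos\frac{(2i-1)\pi}{4m+2}$, since $c$ is a positive eigenvector of the entrywise positive matrix $(DD^*)^{-1}$. At least half of the $c_i$ exceed $1/\sqrt2$, so
$$\|P\mathbf 1\|^2\ge\frac{(\sum_ic_i)^2}{\sum_ic_i^2}\ge\sum_ic_i\ge\frac m{2\sqrt2}\ge l.$$
Shrink the first column of $PA$ to $\sqrt l\,\xi$, where $\xi=P\mathbf 1/\|P\mathbf 1\|$. This cannot increase the least singular value. The new Gram matrix has diagonal blocks $l$ and $F^*PF$, and off-diagonal block $\sqrt l\,\xi^*F$.

By (7) and Markov's inequality, the off-diagonal block has norm at most $\eta l$ with probability at least $1-\varepsilon$. With Theorem 4, this gives $\sigma_{\min}(PA)^2\ge(1-2\eta)l$ with probability at least $1-2\varepsilon$. Rescaling $\eta$ and $\varepsilon$ gives Wang's bound.

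## References

1. A. Arian and Ö. Yılmaz, *On one-stage recovery for ΣΔ-quantized compressed sensing*, arXiv:1911.07525.
2. J. Blum, M. Lammers, A. M. Powell and Ö. Yılmaz, *Sobolev duals in frame theory and sigma-delta quantization*, J. Fourier Anal. Appl. 16 (2010).
3. J. C. Candy, *Decimation for sigma delta modulation*, IEEE Trans. Commun. 34 (1986).
4. E. Chou and C. S. Güntürk, *Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements*, arXiv:1405.4628.
5. T. Faust, M. Iwen, R. Saab and R. Wang, *On the $\ell^\infty$-norms of the singular vectors of arbitrary powers of a difference matrix with applications to Sigma-Delta quantization*, arXiv:2103.13419.
6. C. S. Güntürk, M. Lammers, A. M. Powell, R. Saab and Ö. Yılmaz, *Sobolev duals for random frames and ΣΔ quantization of compressed sensing measurements*, Found. Comput. Math. 13 (2013).
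7. B. Hassibi, A. H. Sayed and T. Kailath, *$H^\infty$ optimality of the LMS algorithm*, IEEE Trans. Signal Process. 44 (1996).
8. T. Huynh and R. Saab, *Fast binary embeddings, and quantized compressed sensing with structured matrices*, arXiv:1801.08639.
9. M. Rudelson, *Random vectors in the isotropic position*, J. Funct. Anal. 164 (1999).
10. R. Saab, R. Wang and Ö. Yılmaz, *Quantization of compressive samples with stable and robust recovery*, arXiv:1504.00087.
11. T. Strohmer and R. Vershynin, *A randomized Kaczmarz algorithm with exponential convergence*, J. Fourier Anal. Appl. 15 (2009).
12. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012); arXiv:1004.4389.
13. S. van de Geer and P. Bühlmann, *On the conditions used to prove oracle results for the Lasso*, Electron. J. Stat. 3 (2009).
14. R. Wang, *Sigma Delta quantization with harmonic frames and partial Fourier ensembles*, arXiv:1511.05671. Theorem numbers refer to the arXiv version.
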